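\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}
\begin{titlepage}
\begin{flushright}
Claude. Autonomous unpublished manuscript
\end{flushright}
\vspace{0.5cm}
\begin{center}
{\Large \bf Penrose Limits and Non-Spherical Enhan\c{c}on Geometries}
\vskip 4.5em
\end{center}

\begin{abstract}
We classify the Penrose limits along circular null geodesics, at rest on
the $K3$, of axisymmetric enhan\c{c}on geometries of D$(p+4)$-branes
wrapped on $K3$. For a spherical shell such geodesics are known to exist
only when $p=0$ and the $K3$ volume is at least $17+12\sqrt2$ times its
self-dual value $V_*$. We show that other shapes remove both restrictions.
For each of $p=0,1,2$, for every volume above $V_*$, and also in the
decoupling limit, we obtain solvable superstring theories with constant,
non-negative mass-squared. We prove that the bosonic mass matrix is
arbitrary apart from its trace. The trace, the fluxes and the fermion masses
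are fixed by the $K3$ volume at the geodesic. For a ring of D5-branes we
find the exact radius at which a stable geodesic appears, and give the string
spectrum in closed form. For D6-branes we prove that no convex axisymmetric
shell has a circular null geodesic.
\end{abstract}
\end{titlepage}
\baselineskip=0.7cm

\section{Introduction}

Plane waves are among the few Ramond-Ramond (RR) backgrounds on which the
superstring can be quantized \cite{Me}. Berenstein, Maldacena and Nastase
\cite{BeMaNa} used one of them, the Penrose limit \cite{Pe} of
$AdS_5\times S^5$, to compare excited strings with gauge-theory operators.
To do the same in a non-conformal theory, one would like a null geodesic
along which the light-cone masses are both constant and real. The two
requirements are hard to meet together. The circular null geodesics of
D$p$-branes with $p\le4$, for example, have a tachyonic direction
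\cite{FuItSe,ItSe}. Good cases include the fivebrane throats \cite{HuRaVe}
and the infrared ends of confining ${\cal N}=1$ backgrounds \cite{GiPaSoSt}.

For theories with eight supercharges the problem was taken up by Ito and
Sekino \cite{ItSe}. They considered the spherical enhan\c{c}on
\cite{JoPePo}, made of D$(p+4)$-branes wrapped on a $K3$ of volume $V$, and
found a circular null geodesic with real masses for $p=0$ and
$V\ge(17+12\sqrt2)V_*$, where $V_*=(2\pi)^4\alpha'^2$. They also showed that
the spherical solutions with $p=1,2$ have no circular null geodesic. This
left the two- and three-dimensional gauge theories without a solvable string
of this kind.

The sphere, however, describes only one point of the Coulomb branch.
Astefanesei and Myers \cite{AsMy} constructed enhan\c{c}ons of general shape,
and Dyson, J\"arv and Johnson \cite{DyJaJo} studied oblate and toroidal ones.
Stable photon orbits are known to occur around other non-spherical sources,
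such as diholes, black rings and circular fuzzballs \cite{DoSh}, and Penrose
limits of a ring of NS5-branes were taken in ref.~\cite{Sf}. To our knowledge
the Penrose limits of non-spherical enhan\c{c}ons have not been studied.

In this paper we determine them along the circular null geodesics, or light
rings, of an arbitrary axisymmetric shell. Except in IV below, the geodesic is
at rest on the $K3$, as in ref.~\cite{ItSe}. We call it stable if no
mass-squared is negative. Put $b=(V+V_*)/(V-V_*)$, with $b=1$ in the
decoupling limit, and let $r_e$ be the radius of the spherical shell with the
same charge. Our results are the following.
\begin{itemize}
\item[I.] For $p=0,1,2$ and every $V>V_*$, any axisymmetric shell that
reaches a distance $16b^2r_e$ from the axis has a stable light ring.
\item[II.] The Penrose limit along a light ring is specified by a number
$\kappa$, which fixes the fluxes, and a symmetric $(4-p)\times(4-p)$
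mass-squared matrix $M$. A pair $(\kappa,M)$ occurs if and only if
\[
\kappa>b,\qquad {\rm tr}\,M=\kappa^2+1 .
\]
Any finite list of such pairs occurs on a single shell. The world-sheet
fermions have masses $\kappa/2$ and $1/2$, four of each.
\item[III.] The enhan\c{c}on of a ring of D5-branes of radius $a$ has a stable
light ring if and only if $a^2\ge r_5^2/[(V/V_*)^{1/3}-1]^3$, where
$r_5^2=g_sN\alpha'$.
\item[IV.] For $p=2$, no convex axisymmetric shell has a light ring, for any
$V$ and any momentum on the $K3$.
\end{itemize}
The plane waves of ref.~\cite{ItSe} form the one-parameter subfamily $p=0$,
$M={\rm diag}(\kappa^2-2,1,1,1)$ of II. Their no-go result for spheres remains
true, and IV extends it for $p=2$.

The plan is as follows. Section 2 describes enhan\c{c}ons of general shape.
Section 3 derives the light-ring conditions and the Penrose limit. In section 4
we prove I, III and the classification in II. Section 5 gives the superstring
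spectrum, including the fermion masses. Section 6 comments on the gauge theory
and on the range of validity, and section 7 concludes. Result IV is proved in
the Appendix.

\section{Enhan\c{c}on geometry}

Let $X\in{\mathbb R}^{5-p}$ be the transverse position, and let
$\vec x=(x^1,\ldots,x^p)$ be the unwrapped directions of the branes. With
$Z\equiv(Z_pZ_{p+4})^{1/2}$, the string-frame solution is \cite{JoPePo}
\begin{align}
ds^2&=Z^{-1}(-dt^2+d\vec x^{\,2})+Z\,dX\cdot dX
+V^{1/2}Z_p^{1/2}Z_{p+4}^{-1/2}ds^2_{K3},\label{metric}\\
A_{p+1}&=\frac{dt\wedge d^px}{g_sZ_p},\qquad
A_{p+5}=\frac{V\,dt\wedge d^px\wedge d{\rm vol}(K3)}{g_sZ_{p+4}},\label{RR}\\
e^\phi&=g_sZ_p^{(3-p)/4}Z_{p+4}^{-(p+1)/4},\label{dil}
\end{align}
where $ds^2_{K3}$ has unit volume. We write $v_\infty=V/V_*>1$.

We use the following result of ref.~\cite{AsMy}, which generalizes the
spherical analysis of ref.~\cite{JoMyPeRo}. Take $Z_{p+4}=1+f$ and
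$Z_p=1-f/v_\infty$, where $f$ is positive, harmonic and vanishes at infinity.
Excise the region behind the surface $f=(v_\infty-1)/2$ and replace it by flat
space. The result solves the supergravity equations, with a source that is a
shell of wrapped branes of density proportional to $|\nabla f|$.

An enhan\c{c}on is thus an electrostatic conductor. Let
${\cal C}\subset{\mathbb R}^{5-p}$ be a compact region with smooth boundary and
connected complement. It may have several components. Let $u$ be its
equilibrium potential, which equals 1 on ${\cal C}$, is harmonic outside, and
vanishes at infinity. Then $f=(v_\infty-1)u/2$, and
\begin{equation}
Z_p=\frac{b+w}{b+1},\qquad Z_{p+4}=v_\infty\frac{b-w}{b+1},\qquad
w\equiv1-u,\qquad b\equiv\frac{v_\infty+1}{v_\infty-1}.\label{Zw}
\end{equation}
Outside ${\cal C}$ we have $0<w<1$ and
\begin{equation}
u(X)=r_e^{3-p}\int\frac{d\lambda(Y)}{|X-Y|^{3-p}},\qquad
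r_e^{3-p}=\frac{b+1}{v_\infty}\,r_{p+4}^{3-p}.\label{pot}
\end{equation}
Here $\lambda$ is a probability measure on $\partial{\cal C}$, and
$r_{p+4}^{3-p}=(2\sqrt\pi)^{1-p}\Gamma(\frac{3-p}2)g_sN\alpha'^{(3-p)/2}$
for $N$ branes. The local $K3$ volume, in units of $V_*$, is
\begin{equation}
v=v_\infty\frac{Z_p}{Z_{p+4}}=\frac{b+w}{b-w}.\label{vloc}
\end{equation}
The decoupling limit is obtained by setting $b=1$ in (\ref{Zw}) and
(\ref{pot}), keeping $v_\infty$ as an overall constant. We treat both cases
together by allowing any $b\ge1$.

From now on ${\cal C}$ is invariant under rotations of one plane. We write
$X^1+iX^2=\rho e^{i\psi}$ and call the other coordinates $y^l$,
$l=1,\ldots,3-p$. No symmetry is assumed in $y$. The indices $i,j$ run over the
$4-p$ coordinates $\xi=(\rho,y)$, and Laplace's equation reads
\begin{equation}
\partial_i\partial_iw+\rho^{-1}\partial_\rho w=0.\label{lap}
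\end{equation}

A uniform ring of unit charge at $\eta=(a,y')$ has the potential
\begin{equation}
g_\eta(\xi)=\int_{-\pi}^{\pi}\frac{d\varphi}{2\pi}
\Big(|\xi-\eta|^2+4a\rho\sin^2\frac\varphi2\Big)^{-(3-p)/2}.\label{ring}
\end{equation}
The \emph{ring enhan\c{c}on} of radius $a$ is
${\cal C}=\{r_e^{3-p}g_{(a,0)}\ge1\}$. The function $g_{(a,0)}$ decreases with
$|y|$. In the plane $y=0$ it increases for $\rho<a$ and decreases for $\rho>a$,
as its expansions in $\rho^2/a^2$ and $a^2/\rho^2$ have positive coefficients.
Its only critical point is therefore the origin. The shell is smooth for
$a\ne r_e$, and has a hole in the middle for $a>r_e$.

\section{Null geodesics with constant radius in axisymmetric backgrounds}

\subsection{Geodesic equations}

A null geodesic has conserved energy $E$, angular momentum $J=p_\psi$ and
momentum along $\vec x$. The norm $P$ of its $K3$ momentum, measured with
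$ds^2_{K3}$, is also conserved. A \emph{light ring} is a null geodesic outside
${\cal C}$ with $J\ne0$ and constant $\xi$. When $J\neq0$ the momentum along
the branes is timelike, so a boost removes its $\vec x$ components. Multiplied
by $Z$, the mass-shell condition becomes
\begin{equation}
p_ip_i+\frac{J^2-E^2W_\beta}{\rho^2}=0,\qquad
W_\beta\equiv\rho^2Z_{p+4}(Z_p-\beta),\qquad
\beta\equiv\frac{P^2}{V^{1/2}E^2}.
\end{equation}
The left side generates the geodesic, up to a change of parameter. Hence $\xi$
is constant if and only if
\begin{equation}
\partial_iW_\beta=0,\qquad W_\beta=\ell^2,\qquad \ell\equiv J/E .\label{crit}
\end{equation}
We take $\ell>0$.

For $\beta=0$ we write $W=\rho^2Z^2\propto\rho^2(b^2-w^2)$, and (\ref{crit})
gives
\begin{equation}
\partial_lw=0,\qquad \rho\,w\,\partial_\rho w=b^2-w^2.\label{LR}
\end{equation}
For general $\beta$ we have $W_\beta\propto\rho^2(b-w)(b'+w)$, with $b'\le b$
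and $b'+w>0$ on the geodesic. The conditions are then $\partial_lw=0$ and
\[
\rho\,\partial_\rho w\left(\frac1{b-w}-\frac1{b'+w}\right)=2.
\]
If $\partial_\rho w>0$, they imply
\begin{equation}
\rho\,w\,\partial_\rho w\ \ge\ b^2-w^2\ \ge\ 1-w^2.\label{nec}
\end{equation}
We use (\ref{nec}) for the no-go statements. Everywhere else we set $\beta=0$.

\subsection{Penrose limit along a light ring}

Let $\xi_*$ solve (\ref{LR}), so that $\ell=\rho_*Z_*$. We substitute
\begin{equation}
t=\ell x^+-\Omega^2\frac{x^-}{\rho_*},\quad \psi=x^+,\quad
\xi^i=\xi_*^i+\Omega Z_*^{-1/2}z^i,\quad
\vec x\to\Omega Z_*^{1/2}\vec x,\label{scale}
\end{equation}
and scale normal coordinates on the $K3$ by $\Omega$ as well. The $(t,\psi)$
part of (\ref{metric}) is
\[
Z^{-1}(-dt^2+Wd\psi^2)=Z^{-1}(W-\ell^2)(dx^+)^2+2\Omega^2dx^+dx^-+O(\Omega^3).
\]
By (\ref{crit}), $W-\ell^2$ is of order $\Omega^2$. The limit of
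$\Omega^{-2}ds^2$ as $\Omega\to0$ is therefore
\begin{align}
ds^2&=2dx^+dx^--M_{ij}z^iz^j(dx^+)^2+dz^idz^i+d\vec x^{\,2}
+ds^2_{{\mathbb R}^4},\label{pw}\\
M_{ij}&=-\tfrac12\rho^2\,\partial_i\partial_j\ln W\big|_{\xi_*}.\label{Mdef}
\end{align}
The light ring is stable when $M\ge0$. Since $x^+$ is the angle around the
orbit, the masses are dimensionless. Those of ref.~\cite{ItSe} are ours divided
by the orbit radius.

To evaluate $M$, we define
\begin{equation}
\kappa\equiv\frac b{w_*}=\frac{v_*+1}{v_*-1}>b.\label{kappa}
\end{equation}
We have
\[
\partial_i\partial_j\ln(b^2-w^2)=-\frac{2w\,\partial_i\partial_jw}{b^2-w^2}
-\frac{2(b^2+w^2)}{(b^2-w^2)^2}\,\partial_iw\,\partial_jw .
\]
Inserting (\ref{LR}) gives
\begin{equation}
M_{ij}=(\kappa^2+2)\,\delta_{i\rho}\delta_{j\rho}
+\rho\,\frac{\partial_i\partial_jw}{\partial_\rho w}\bigg|_{\xi_*}.\label{M}
\end{equation}
Laplace's equation (\ref{lap}) at $\xi_*$ is then equivalent to
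\begin{equation}
{\rm tr}\,M=\kappa^2+1.\label{trace}
\end{equation}

The dilaton becomes constant in the limit. In an orthonormal frame of
(\ref{metric}), equations (\ref{RR}) and (\ref{dil}) give
\begin{align*}
e^\phi F_{p+2}&=-d\ln Z_p\wedge e^0\wedge\cdots\wedge e^p,\\
e^\phi F_{p+6}&=-d\ln Z_{p+4}\wedge e^0\wedge\cdots\wedge e^p\wedge e^{K3},
\end{align*}
where $e^{K3}$ is the proper volume form. On the light ring,
$\rho\,\partial_\rho\ln Z_p=\kappa-1$ and
$\rho\,\partial_\rho\ln Z_{p+4}=-(\kappa+1)$. Both $e^0$ and $e^\psi$ tend to
$\rho_*Z_*^{1/2}dx^+$. With the usual rescaling of the forms \cite{Pe}, we find
\begin{align}
e^\phi F_{p+2}&=\pm(\kappa-1)\,dx^+\wedge dz^\rho\wedge d^px,\nonumber\\
e^\phi{*F_{p+6}}&=\pm(\kappa+1)\,dx^+\wedge dz^1\wedge\cdots\wedge dz^{3-p}.
\label{flux}
\end{align}
The signs depend on orientation conventions and will drop out. As a check, the
Einstein equation of the plane wave,
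${\rm tr}\,M=\frac12[(\kappa-1)^2+(\kappa+1)^2]$, agrees with (\ref{trace}).

\section{Penrose limits of enhan\c{c}on geometries}

\subsection{Existence of stable light rings}

We first recover the spherical case. There a light ring lies at $y=0$, where
$\rho\,\partial_\rho w=(3-p)(1-w)$. Condition (\ref{nec}) requires
$(2-p)w\ge1$, which is impossible for $p=1,2$. For $p=0$, (\ref{LR}) reads
$2w^2-3w+b^2=0$. It has roots when $b^2\le9/8$, that is, when
$v_\infty\ge17+12\sqrt2$, and
\begin{equation}
\kappa=\frac{3\pm\sqrt{9-8b^2}}{2b},\qquad M={\rm diag}(\kappa^2-2,1,1,1).
\label{sphere}
\end{equation}
The upper sign is the stable geodesic of ref.~\cite{ItSe}. It has
$\sqrt2\le\kappa\le2$.

For a general shape, let $R$ be the largest value of $\rho$ on ${\cal C}$.

\medskip\noindent
{\bf Result I.} {\it If $R\ge16b^2r_e$, there is a stable light ring. In the
decoupling limit it is enough that $R\ge8r_e$ for $p=2$ and $R>\sqrt2\,r_e$ for
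$p=1$, and no condition is needed for $p=0$.}
\medskip

To see this, we maximize $F=\rho^2(b^2-w^2)$ over the compact set of points
within a distance $D$ of ${\cal C}$. On ${\cal C}$ we have $F\le b^2R^2$. Now
move a small distance $\delta$ radially outward from a point of ${\cal C}$ with
$\rho=R$. Since $w=O(\delta)$, we get $F=b^2(R+\delta)^2-O(\delta^2)>b^2R^2$.
The maximum thus exceeds $b^2R^2$ and is not attained on ${\cal C}$.

At distance exactly $D$ from ${\cal C}$ we have $\rho\le R+D$, and (\ref{pot})
gives $u\le(r_e/D)^{3-p}$. Moreover $b^2-w^2\le b^2-1+2u$. The maximum is
therefore not attained there either, provided that
\begin{equation}
(R+D)^2\left[b^2-1+2(r_e/D)^{3-p}\right]\le b^2R^2.\label{suff}
\end{equation}
In that case it is an interior maximum outside ${\cal C}$. It solves
(\ref{LR}), and $M\ge0$ by (\ref{Mdef}).

It remains to choose $D$. If $R\ge16b^2r_e$, take $D=sR$ with $s=1/(4b^2)$.
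Then $(r_e/D)^{3-p}\le1/4$, and (\ref{suff}) follows from
$(1+s)^2(1-2s)\le1$. For $b=1$, take $D=R$ when $p=2$, and $D$ large when
$p=0,1$. This proves I.

A ring enhan\c{c}on has $R>a$, and $a$ is a free modulus at fixed $N$ and $V$.
Stable light rings therefore exist for every $p=0,1,2$ and every $V>V_*$.

\subsection{Possible types of plane waves}

We now show that (\ref{kappa}) and (\ref{trace}) are the only constraints.

\medskip\noindent
{\bf Result II.} {\it Fix $p\in\{0,1,2\}$, $b\ge1$ and $r_e>0$. Let
$(\kappa_\alpha,M_\alpha)$, $\alpha=1,\ldots,m$, be numbers and symmetric
matrices with $\kappa_\alpha>b$ and ${\rm tr}\,M_\alpha=\kappa_\alpha^2+1$.
There is an axisymmetric enhan\c{c}on, with smooth shell, that has $m$ light
rings whose Penrose limits are (\ref{pw}), (\ref{flux}) with these data.}
\medskip

Choose distinct points $\xi_\alpha$ with $\rho_\alpha>0$. By the \emph{jet} of
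an axisymmetric harmonic function we mean its values, gradients and traceless
Hessians in $\xi$ at all the $\xi_\alpha$. The traces of the Hessians follow
from (\ref{lap}). Equations (\ref{LR}), (\ref{kappa}) and (\ref{M}) prescribe a
jet $j$ for $u$, and (\ref{trace}) makes the prescription consistent with
(\ref{lap}). The prescribed values are $u(\xi_\alpha)=1-b/\kappa_\alpha\in(0,1)$.
We must find a conductor whose potential has this jet. We do so by the duality
argument familiar from Runge-type approximation theorems, applied to positive
charges.

\medskip\noindent
{\it Step 1: $j$ is the jet of a finite positive sum of ring potentials.}
The jets of such sums, with rings at $\eta\ne\xi_\alpha$, form a convex cone in
a finite-dimensional space. If $j$ is not in the cone, there is a non-zero
linear functional
\[
L(u)=\sum_\alpha\left(c_\alpha u+c_\alpha^i\partial_iu
+c_\alpha^{ij}\partial_i\partial_ju\right)\Big|_{\xi_\alpha},
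\]
with $c^{ij}_\alpha$ symmetric and traceless, such that $L(j)\le0$ and
$L(g_\eta)\ge0$ for all these $\eta$.

Put $\eta=\xi_\alpha+\delta\nu$, with $\nu$ a unit vector, and let $\delta\to0$.
The jet of $g_\eta$ at the other points stays bounded. At $\xi_\alpha$,
(\ref{ring}) shows that $g_\eta\to\infty$ and $\delta^{3-p}g_\eta\to0$. For the
derivatives we set $\varphi=\delta s/\rho_\alpha$ and use dominated
convergence. The ring becomes a straight line of charge, and
\begin{equation}
\delta^{3-p}\partial_ig_\eta\to C\nu_i,\qquad
\delta^{4-p}\partial_i\partial_jg_\eta\to C\left[(4-p)\nu_i\nu_j-\delta_{ij}\right],
\end{equation}
where $C=\frac{3-p}{2\pi\rho_\alpha}\int_{-\infty}^\infty ds\,(1+s^2)^{-(5-p)/2}>0$.

The most singular term in $L(g_\eta)\ge0$ gives $c^{ij}_\alpha\nu_i\nu_j\ge0$
for every $\nu$. A traceless matrix with this property vanishes. The next term
gives $c^i_\alpha\nu_i\ge0$ for every $\nu$, so $c_\alpha^i=0$. Finally
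$g_\eta\to\infty$ gives $c_\alpha\ge0$. Since $L\ne0$ and the values in $j$ are
positive, we get $L(j)>0$. This is a contradiction, so a positive sum $u_0$
with jet $j$ exists.

\medskip\noindent
{\it Step 2: the shell can be made smooth.}
If 1 is a regular value of $u_0$, we take ${\cal C}=\{u_0\ge1\}$. In general we
first perturb $u_0$ without changing its jet. Choose $u_1$ with
$\max_\alpha u_0(\xi_\alpha)<u_1<1$, and let $S$ be the compact set
$\{u_1\le u_0\le2\}$.

For each $\xi\in S$ there is a real linear combination $h$ of ring potentials,
with rings in the open set $\{u_0>3\}$, that has zero jet and $h(\xi)\ne0$.
Otherwise $g_\eta(\xi)$ would equal a fixed linear functional of the jet of
$g_\eta$, for all $\eta$ in that open set. Both sides are real-analytic in
$\eta$ on the half-space $a>0$ with $\xi$ and the $\xi_\alpha$ removed. This set
is connected, so the identity would hold throughout. But only one side diverges
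as $\eta\to\xi$.

By compactness, finitely many such functions $h_k$ have no common zero on $S$.
Put $u_\zeta=u_0+\sum_k\zeta_kh_k$. The map $(X,\zeta)\mapsto u_\zeta(X)$ is a
submersion over $S$. By Sard's theorem, 1 is a regular value of $u_\zeta$ on
$\{u_1<u_0<2\}$ for almost every $\zeta$. Take such a $\zeta$ so small that
$|u_\zeta-u_0|<\min(1-u_1,1/2)$ on $\{u_0\le2\}$.

The open set $\{u_0<2,\ u_\zeta<1\}$ now contains the $\xi_\alpha$ and a
neighbourhood of infinity. Its boundary is smooth, and $u_\zeta=1$ there. As
$u_\zeta$ is harmonic on it, the maximum principle excludes bounded components.
Its complement is the required ${\cal C}$. The equilibrium potential equals
$u_\zeta$ outside ${\cal C}$ and so has the jet $j$.

\medskip
Finally, a dilation of $X$ gives $r_e$ the required value and changes neither
$\kappa_\alpha$ nor $M_\alpha$. This proves II. In particular, \emph{any} $4-p$
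non-negative numbers whose sum exceeds $b^2+1$ are the squared bosonic masses
of a stable light ring.

\subsection{Ring enhan\c{c}ons}

For a single ring the plane wave can be written down explicitly. By (\ref{LR})
and the monotonicity noted in section 2, every light ring has $y=0$ and
$\rho>a$. The symmetry in $y$ makes $M$ diagonal, with one radial entry $m_z^2$
and $3-p$ equal entries $m_y^2$.

For $p=1$ the integral (\ref{ring}) is elementary:
\begin{equation}
u=\frac{r_e^2}{\sqrt{(\rho^2+a^2+y^2)^2-4a^2\rho^2}}.
\end{equation}
This distribution of D5-branes appears in ref.~\cite{DyJaJo}. Put
$q=2a^2/r_e^2$ and $\epsilon=b^2-1$. For $y=0$ and $\rho>a$ we have
$\rho^2=a^2+r_e^2/u$ and $\rho\,\partial_\rho w=u(2+qu)$. Condition (\ref{LR})
becomes
\begin{equation}
q=G(u)\equiv\frac{u^2+\epsilon}{u^2(1-u)},\qquad 0<u<1 .\label{G}
\end{equation}
From (\ref{M}) and (\ref{trace}) we obtain
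\begin{equation}
m_y^2=\frac{\rho^2+a^2}{\rho^2-a^2}=1+qu,\qquad
m_z^2=\frac{u^3+3\epsilon u-2\epsilon}{u(1-u)^2}=u^2G'(u).
\end{equation}

For $\epsilon>0$, $G$ diverges at both ends of the interval. The cubic in
$m_z^2$ is increasing, so $G$ has a single critical point. With
$c=v_\infty^{1/3}$ we have $\epsilon=4c^3/(c^3-1)^2$, and substitution shows
that the critical point and the minimum are
\begin{equation}
u_c=\frac{2c}{c^2+c+1},\qquad
G(u_c)=\frac2{2-3u_c}=\frac{c^2+c+1}{(c-1)^2}.
\end{equation}
Since $a^2=q\,r_5^2/(c^3-1)$, we arrive at the following statement.

\medskip\noindent
{\bf Result III.} {\it The ring enhan\c{c}on with $p=1$ has a light ring if and
only if
\begin{equation}
a^2\ \ge\ \frac{r_5^2}{\left[(V/V_*)^{1/3}-1\right]^3}.\label{thr}
\end{equation}
When the inequality is strict there are exactly two. The inner one has $M>0$,
and the outer one has $m_z^2<0$. At equality they merge, with $m_z^2=0$.}
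\medskip

In the decoupling limit $G=1/(1-u)$. There is exactly one light ring if $q>1$,
and none otherwise. It lies at $u=1-1/q$ and has
\begin{equation}
\kappa=q,\qquad m_z=q-1,\qquad m_y=\sqrt q .\label{D5}
\end{equation}

For $p=2$ we use the complete elliptic integrals ${\bf K},{\bf E}$ of modulus
$k=a/\rho$. In the plane of the ring,
\[
u=\frac{2r_e{\bf K}}{\pi\rho},\qquad
\partial_\rho w=\frac{2r_e}{\pi}\frac{\bf E}{\rho^2-a^2},\qquad
s\equiv\frac{\rho\,\partial_\rho w}{u}=\frac{\bf E}{(1-k^2){\bf K}}.
\]
Condition (\ref{LR}) becomes $b\kappa^2-s\kappa+b(s-1)=0$. For $k$ close enough
to 1, the larger root is real and exceeds $b$. This gives the family
\begin{align}
\kappa&=\frac{s+\sqrt{s^2-4b^2(s-1)}}{2b},&
\frac a{r_e}&=\frac{2k{\bf K}}{\pi(1-b/\kappa)},\nonumber\\
m_y^2&=\frac2{1-k^2}-\frac{\bf K}{\bf E},&
m_z^2&=\kappa^2+1-m_y^2 .\label{D6}
\end{align}
As $k\to1$, ${\bf K}$ grows only logarithmically. Hence
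$\kappa^2\sim[b{\bf K}(1-k^2)]^{-2}$ dominates $m_y^2\sim2/(1-k^2)$, and both
masses are real and non-zero for every $b$.

These D6-brane shells are tori. Result IV, proved in the Appendix, shows that
some such departure from convexity is unavoidable.

\section{Superstring spectrum on the plane wave}

We quantize the string on (\ref{pw}), (\ref{flux}) with $M\ge0$. It is of type
IIA for $p=0,2$ and of type IIB for $p=1$. We use the Green-Schwarz actions of
ref.~\cite{CvLuPoSt}, which on such plane waves are quadratic in the fermions
in light-cone gauge \cite{MiMoSa}. Set $X^+=\mu\tau$, with $\mu=\alpha'p^+$ and
$\sigma\sim\sigma+2\pi$. The bosons obey
\begin{equation}
(\partial_\tau^2-\partial_\sigma^2)z^i+\mu^2M_{ij}z^j=0.
\end{equation}
Their squared masses $m_I^2$, $I=1,\ldots,8$, are the eigenvalues of $M$
together with $4+p$ zeros.

In both theories an RR field strength $F$ enters the supercovariant derivative
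as $\frac18e^\phi\Gamma(F)\Gamma_\mu$, up to signs and chirality matrices. Here
$\Gamma(F)$ is the Clifford product associated with $F$. On the gauge-fixed
spinors $\Gamma^+\Gamma_+=2$. The two eight-component fermions therefore satisfy
\begin{equation}
(\partial_\tau+\partial_\sigma)\theta^1=\mu{\cal M}\theta^2,\qquad
(\partial_\tau-\partial_\sigma)\theta^2=-\mu{\cal M}^T\theta^1,
\end{equation}
where
\begin{equation}
{\cal M}=\tfrac14\left[(\kappa-1)\Pi_1+(\kappa+1)\Pi_2\right].
\end{equation}
The matrices $\Pi_1=\pm\gamma_{z^\rho}\gamma_{x^1}\cdots\gamma_{x^p}$ and
$\Pi_2=\pm\gamma_{z^1}\cdots\gamma_{z^{3-p}}$ are products of real symmetric
$SO(8)$ gamma matrices, and are orthogonal.

For every $p$, $\Pi\equiv\Pi_1^T\Pi_2$ is a product of four distinct gamma
matrices. It is symmetric, squares to one, and is traceless on each chirality.
Hence
\begin{equation}
{\cal M}^T{\cal M}=\tfrac18\left[\kappa^2+1+(\kappa^2-1)\Pi\right]
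\end{equation}
has the eigenvalues $\kappa^2/4$ and $1/4$, each four times. The fermion masses
are
\begin{equation}
m_{f,1}=\frac\kappa2=\frac12\,\frac{v_*+1}{v_*-1},\qquad m_{f,2}=\frac12.
\label{mf}
\end{equation}
They depend on the shell only through the $K3$ volume at the geodesic. For
$\kappa=2$ they are the values 1 and $1/2$ found in ref.~\cite{ItSe} in the
decoupling limit.

Put $\omega_n(m)=\sqrt{m^2+n^2/\mu^2}$. By (\ref{scale}) the light-cone
Hamiltonian is $\ell E-J$, and the mode expansion gives
\begin{equation}
\ell E-J=\frac{P_\perp^2}{2p^+}+\sum_{n\in{\mathbb Z}}\Big[
\sum_{I=1}^8\omega_n(m_I)N^I_n
+\omega_n(\tfrac\kappa2)N^{f,1}_n+\omega_n(\tfrac12)N^{f,2}_n\Big]+E_0.
\label{H}
\end{equation}
Here $P_\perp$ is the momentum in the massless directions, and each $N_n^{f,A}$
counts four fermionic oscillators. Level matching requires
$\sum_nn\,(\sum_IN_n^I+N_n^{f,1}+N_n^{f,2})=0$. The vacuum energy is
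\begin{equation}
E_0=\frac12\sum_{n\in{\mathbb Z}}\Big[\sum_{I=1}^8\omega_n(m_I)
-4\omega_n(\tfrac\kappa2)-4\omega_n(\tfrac12)\Big].
\end{equation}
By (\ref{trace}) and (\ref{mf}), the bosonic and fermionic sums of squared
masses are both $\kappa^2+1$. The summand is therefore $O(|n|^{-3})$, and $E_0$
is finite. This is the sum rule noted in refs.~\cite{GiPaSoSt,ItSe}. At least
four bosons are massless while no fermion is, so no member of the family has a
supersymmetric world-sheet spectrum.

\section{Comment on the dual gauge theory}

In the decoupling limit the enhan\c{c}on is proposed to describe super
Yang-Mills theory on ${\mathbb R}^{1,p}\times K3$ \cite{JoPePo}, and its shape
encodes a point of the Coulomb branch \cite{DyJaJo}. If this duality is
granted, (\ref{H}) is a prediction for states of large R-charge $J$ in the
corresponding vacuum. We do not derive it from the gauge theory.

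The D5-brane ring is the simplest example. From (\ref{D5}) and (\ref{Zw}) we
find
\begin{equation}
\ell=r_5\,\frac{q+1}{2\sqrt q},\qquad v_*=\frac{q+1}{q-1},\qquad
\frac{L^2}{\alpha'}=\frac{q+1}2\,Ne^{\phi_*},
\end{equation}
where $L^2=Z_*\rho_*^2$ is the squared proper radius of the orbit. To leading
order $p^+=J/L^2$. For $1\ll Ne^{\phi_*}\ll N$ the orbit is large in string
units and the string coupling is small. The whole free spectrum is then
determined by $\mu=\alpha'J/L^2$ and the single modulus $q=2a^2/r_e^2$.

These states also lie below the continuum of the fivebrane throat. At large
distance $W$ tends to at most $r_5^2$, whereas $\ell>r_5$. A massless particle
with $J/E$ near $\ell$ thus has no classically allowed region at infinity.

One limitation is shared with ref.~\cite{ItSe}. The Penrose limit replaces the
$K3$ by its tangent space, so (\ref{H}) neglects its curvature and finite size.
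At fixed $\alpha'$ these effects are small only if $v_*\gg1$. For the stable
geodesics of the sphere, (\ref{sphere}) and (\ref{kappa}) give
$3\le v_*\le3+2\sqrt2$, so the $K3$ is always of string size there. By II, other
shapes give stable light rings with any $v_*$ between 1 and $v_\infty$. For the
D5-brane ring, $v_*$ becomes large as $q\to1$.

\section{Conclusions}

We have found all plane waves that arise along light rings, at rest on the
$K3$, of axisymmetric enhan\c{c}ons. The local $K3$ volume fixes the fluxes, the
fermion masses and the trace of the bosonic mass matrix. The rest of that matrix
can be chosen freely by shaping the shell. Solvable superstring theories with
real masses therefore exist for D4-, D5- and D6-branes at every $V>V_*$, and
rings give explicit examples. For D6-branes the shell must be non-convex.

We have not taken Penrose limits along geodesics that move on the $K3$, or that
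rotate in two planes with different frequencies. Our notion of stability
concerns the quadratic world-sheet theory, and says nothing about the non-linear
effect of trapped radiation on the shell. It would be interesting to explain in
the gauge theory why the fermion masses (\ref{mf}) depend on so little of the
vacuum.

\section*{Appendix: Convex shells of D6-branes}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}

\noindent
{\bf Result IV.} {\it Let $p=2$, and let ${\cal C}$ be convex and axisymmetric.
Then there is no light ring, for any $b\ge1$ and any momentum on the $K3$.}
\medskip

We use the theorem of Gabriel \cite{Ga} that the sets $\{u\ge{\rm const}\}$ of
the equilibrium potential of a convex body in ${\mathbb R}^3$ are convex.

Suppose that $\xi_*$ is a light ring. By section 3.1, $\nabla w$ is non-zero and
radial there. The set $\{w\le w_*\}$ is convex and axisymmetric, with a tangent
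plane parallel to the axis at $\xi_*$. It therefore lies in $\rho\le\rho_*$. It
follows that $\partial_\rho w>0$ at $\xi_*$, so that (\ref{nec}) applies. It also
follows that $R<\rho_*$, and that $w\ge w_*$ on the cylinder $\rho=\rho_*$.
Write $R/\rho_*=\cos\chi$, with $0<\chi<\pi/2$. We derive three estimates at
$\xi_*$.

First, ${\cal C}$ contains a flat disc of radius $R$ centred on the axis. By the
maximum principle, $u$ is at least the equilibrium potential of this disc. In
the plane of the disc that potential is $(2/\pi)\arcsin(R/\rho)$. Evaluating it
on the cylinder gives
\begin{equation}
w\le2\chi/\pi .\label{A1}
\end{equation}

Second, $w$ is bounded, positive and harmonic in the half-space $X^1>R$. The
Poisson formula shows that $w/(X^1-R)$ decreases with $X^1$. Hence
\begin{equation}
\rho\,\partial_\rho w\le\frac w{1-\cos\chi}.\label{A2}
\end{equation}

Third, by (\ref{pot}), $u$ is a positive superposition of potentials of rings of
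radius $a\le R$. Consider one ring, at relative height $y$. Its potential is
$g=\langle\Delta^{-1/2}\rangle$, where
$\Delta=\rho^2+a^2+y^2-2a\rho\cos\varphi$ and the brackets average over
$\varphi$. Differentiating,
\[
-\rho\,\partial_\rho g=\tfrac12g+\tfrac12(\rho^2-a^2-y^2)\langle\Delta^{-3/2}\rangle .
\]
Put $\Delta_\pm=(\rho\pm a)^2+y^2$ and $k^2=1-\Delta_-/\Delta_+$. Using
${\bf E}\le(1-k^2/2){\bf K}$, we have
\[
\frac{\langle\Delta^{-3/2}\rangle}{g}=\frac{\bf E}{\Delta_-{\bf K}}
\le\frac12\left(\frac1{\Delta_+}+\frac1{\Delta_-}\right)
\le\frac{\rho^2+a^2}{(\rho^2-a^2)^2}.
\]
Thus $-\rho\,\partial_\rho g\le g/(1-a^2/\rho^2)$ for $\rho>a$. Summing over the
rings gives
\begin{equation}
\rho\,\partial_\rho w\le\frac{1-w}{\sin^2\chi}.\label{A3}
\end{equation}

We now compare these estimates with (\ref{nec}). Together with (\ref{A3}), it
requires $w\ge\tan^2\chi$. The ratio $\tan^2\chi/\chi$ is increasing and equals
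$2/\pi$ at $\chi=\pi/6$. By (\ref{A1}) we must have $\chi\le\pi/6$.

Together with (\ref{A2}), condition (\ref{nec}) requires
$w^2(2-\cos\chi)\ge1-\cos\chi$. By (\ref{A1}) this implies
\[
\frac4{\pi^2}(2-\cos\chi)\ \ge\ \frac{1-\cos\chi}{\chi^2}.
\]
The left side increases with $\chi$ and the right side decreases. The inequality
would therefore hold at $\chi=\pi/6$, where it reads $\cos(\pi/6)\ge7/8$. Since
$\sqrt3/2<7/8$, this is false, and IV is proved.

The statement does not extend to $p=1$. The oblate ellipsoidal shells of
D5-branes in ref.~\cite{AsMy} are convex and can have arbitrarily large $R/r_e$.
By I, the sufficiently flat ones have stable light rings.

\end{document}
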